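\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\prt}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{\textsf{A twisted Lax matrix and the Hamiltonian problem\\
for the deformed Ruijsenaars--Schneider system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
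Prokofev and Zabrodin asked whether the deformed Ruijsenaars--Schneider system has a Hamiltonian structure. We show that the answer depends on the potential. The hyperbolic and rational systems are Liouville integrable for an explicit rational symplectic form, obtained from a Lax matrix of twisted reflection type. The elliptic system with $N\geq3$ particles preserves no algebraic symplectic form, whatever the lattice, as soon as the deformation is non-trivial. It has no Lagrangian either, even locally. The elliptic two-body system is Hamiltonian.
\end{abstract}

\centerline{MSC: 37J35, 37J30, 70H06}
\centerline{Keywords: Many-body systems; Reflection algebras; Invariant symplectic forms}

\section{Introduction}

Integrable many-body systems arise as equations of motion for the poles of elliptic solutions of soliton equations. The KP equation leads in this way to the Calogero--Moser system, and the two-dimensional Toda lattice to the Ruijsenaars--Schneider system \cite{RS,KZ95}. Both are Hamiltonian. The soliton equations of type B were treated more recently: the BKP equation in \cite{RZ}, and the Toda lattice with constraint of type B in \cite{KZ,PZ}. The latter yields the \emph{deformed Ruijsenaars--Schneider system}
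\begin{equation}\label{eom}
\ddot x_i=-\sum_{j\neq i}\dot x_i\dot x_j\,f(x_{ij})+g\,(U_i^+-U_i^-),\qquad i=1,\dots,N,
\end{equation}
where $x_{ij}=x_i-x_j$, $U_i^\pm=\prod_{j\ne i}U^\pm(x_{ij})$, and
\begin{equation}
\rho(x)=\frac{\sigma(x+\eta)\sigma(x-\eta)}{\sigma(x)^2},\qquad
f=\frac{\rho'}{\rho},\qquad U^\pm(x)=\rho(x)\rho(x\pm\eta).
\end{equation}

The function $\sigma$ is the Weierstrass function in the elliptic case, $\sinh x$ in the hyperbolic case and $x$ in the rational case. Its set of zeros is denoted by $\Lambda$. For $g=0$ or $2\eta\in\Lambda$ the last term of \eqref{eom} disappears. We therefore always assume that $2\eta\notin\Lambda$ and $g\ne0$, and rescale time so that $g=\sigma(2\eta)$. We write $V$ or $V_N$ for the vector field of \eqref{eom} on the space of the $(x_i,\dot x_i)$. A dot denotes the action of $V$, and
\[
X=\sum_i x_i,\qquad J=\sum_i\dot x_i .
\]

Zabrodin \cite{Z} found integrals of motion for \eqref{eom} by viewing each particle as a bound pair of Ruijsenaars--Schneider particles. B\"acklund transformations followed in \cite{Z2}. Prokofev and Zabrodin \cite{PZ} gave a Manakov triple and studied the spectral curve. They singled out as the most important unsolved problem about \eqref{eom} that of finding its Hamiltonian structure, if there is one \cite[Section 6]{PZ}. The question needs a restriction to be meaningful, because in even dimension any vector field preserves some symplectic form near a point where it does not vanish. We consider the two usual restrictions: the form is algebraic, or the positions commute.

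Parts of our construction resemble the twisted reflection structure of Avan and Ragoucy \cite{AR}. They realize a dynamical reflection algebra by matrices $T\gamma\mathcal T$, where $\gamma$ is scalar and $\mathcal T$ is the transpose of $T$ at a reflected spectral parameter. In their classical bracket, which was suggested by the second Poisson structure of the Calogero--Moser model, the dynamical variables act with equal weights on the two sides of the matrix. This pattern appears twice here. The Lax matrix of \eqref{eom} evolves by a congruence of this kind, which gives integrals that are nested with respect to $N$. In the hyperbolic case, the positions are read from a matrix $T\gamma T^t$, and the two-sided rule is the Poisson bracket. In the elliptic case we combine the nested integrals with an averaging argument.

The results are as follows.
\begin{enumerate}
\item The hyperbolic and rational systems are Hamiltonian and Liouville integrable for every $N$ (Theorem \ref{th:hyp} and Corollary \ref{cor:rat}).
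\item For $N\ge3$, the elliptic and hyperbolic systems have no Hamiltonian form with commuting positions, even locally (Theorem \ref{th:lag}).
\item For $N\geq3$, the elliptic system preserves no algebraic symplectic form (Theorem \ref{th:main}). For $N=2$ it does preserve one.
\end{enumerate}

Section \ref{sec:lax} contains the Lax matrix, Section \ref{sec:hyp} the explicit brackets and Section \ref{sec:lag} the local obstruction. The averaging procedure is set up in Section \ref{sec:av} and applied in Section \ref{sec:ell}. We end with the two-body examples.

\section{From the equations of motion to a twisted Lax matrix}\label{sec:lax}

The content of this section is a symmetric form of the Manakov triple of \cite{PZ}. We prove it in full, since its precise shape is needed later. Set
\[
v(y)=\prod_k\rho(y-x_k),\qquad v_i=-\sigma(\eta)^2\prod_{j\ne i}\rho(x_{ij}),\qquad
h_i=\sum_{j\ne i}f(x_{ij}),\qquad p_i=\frac{\dot x_i}{v_i}.
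\]
From $\rho(y)=-\sigma(\eta)^2y^{-2}+O(1)$, $\rho(\pm\eta)=0$ and $\rho'(\pm\eta)=\pm g/\sigma(\eta)^2$ we get
\begin{equation}\label{v}
v(y)=\frac{v_i}{(y-x_i)^2}+\frac{v_ih_i}{y-x_i}+O(1),\qquad v(x_i\pm\eta)=0,\qquad
v_i\,v'(x_i\pm\eta)=\mp g\,U_i^\pm .
\end{equation}

Let $\Phi(x)=\sigma(x+\lambda)/(\sigma(x)\sigma(\lambda))$ in the elliptic case, with $\lambda$ generic, and $\Phi(x)=1/\sigma(x)$ in the other two cases. Put
\[
\phi(x)=e^{\kappa x}\Phi(x),\qquad \Delta(x)=\phi(x+\eta)-\phi(x-\eta),\qquad z=e^{\kappa\eta}.
\]
A bar denotes the reflection $(\kappa,\lambda)\to(-\kappa,-\lambda)$, so that $\bar\Delta(x)=\Delta(-x)$.

\begin{definition}
With $\Delta_{ij}=\Delta(x_{ij})$ and $\Delta'_{ij}=\Delta'(x_{ij})$, the matrices $L$ and $M$ are
\begin{equation}
L_{ij}=p_i\,\delta_{ij}-\Delta_{ij},\qquad
M_{ij}=\tfrac12h_i\dot x_i\,\delta_{ij}+v_i\big(\tfrac12h_i\Delta_{ij}+\Delta'_{ij}\big).
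\end{equation}
\end{definition}

One has $\bar L=L^t$. Conjugation by $\diag(e^{\kappa x_i})$ turns $L$ into
\begin{equation}\label{pencil}
\ell(z)=p-zA-z^{-1}\bar A^t,\qquad p=\diag(p_i),\qquad A_{ij}=\Phi(x_{ij}+\eta).
\end{equation}

\begin{theorem}\label{th:lax}
The equations \eqref{eom} are equivalent to
\begin{equation}\label{lax}
\dot L+LM+\bar M^tL=0 .
\end{equation}
In particular $L(t)=\bar T^t\,L(0)\,T$, where $\dot T=-TM$ and $T(0)=1$.
\end{theorem}

\begin{proof}
We have $(\bar M^t)_{ij}=\frac12h_i\dot x_i\delta_{ij}+v_j(\frac12h_j\Delta_{ij}-\Delta'_{ij})$. After multiplying out, the $(i,j)$ entry of the left side of \eqref{lax} is
\[
(\dot p_i+p_ih_i\dot x_i)\,\delta_{ij}-\sum_kv_k\big(h_k\Delta_{ik}\Delta_{kj}+\Delta_{ik}\Delta'_{kj}-\Delta'_{ik}\Delta_{kj}\big).
\]
By \eqref{v}, the $k$th term of the sum is the residue at $y=x_k$ of $v(y)\Delta(x_i-y)\Delta(y-x_j)$. The residues of this function modulo $\Lambda$ add up to zero. Indeed it is elliptic, or periodic and decaying, or rational and $O(y^{-2})$, according to the case.

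For $i\ne j$ it has no other poles, because $v$ vanishes at the poles of the two other factors. For $i=j$ it also has residues $v'(x_i\pm\eta)$ at $y=x_i\pm\eta$. The matrix is thus diagonal, and $v_i$ times its $i$th entry equals
\[
v_i(\dot p_i+p_ih_i\dot x_i)-gU_i^++gU_i^-=\ddot x_i+\sum_{j\ne i}\dot x_i\dot x_jf(x_{ij})-g(U_i^+-U_i^-).\qedhere
\]
\end{proof}

Define $I_k$ as the coefficient of $z^{N-k}$ in
\[
\cI(z)=\det\ell(z)\,\prod_{i<j}\rho(x_{ij}).
\]
We single out the first particle by setting
\begin{equation}\label{u}
u_i=\dot x_i/\rho(x_{i1}),\qquad i=2,\dots,N.
\end{equation}
We write $I'_k$ for the integrals of the $(N-1)$-body system with positions $x_2,\dots,x_N$ and velocities $u_2,\dots,u_N$.

\begin{corollary}\label{cor:int}
The functions $I_1,\dots,I_N$ are algebraically independent first integrals, periodic in each $x_i$. The coefficient $I_0$ is a non-zero constant, and $I_1$ is a non-zero multiple of $J$. In the variables $x_1,\dots,x_N,J,u_2,\dots,u_N$,
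\begin{equation}\label{nest}
I_{k+1}=-\sigma(\eta)^{-2}\,J\,I'_k+(\text{terms independent of }J).
\end{equation}
\end{corollary}

\begin{proof}
The residues of $v$ add up to zero, so $\sum_iv_ih_i=0$. Hence
\[
\Tr M+\Tr\bar M=\sum_ih_i\dot x_i=\frac{d}{dt}\log\prod_{i<j}\rho(x_{ij}),
\]
and \eqref{lax} shows that $\cI(z)$ is conserved. Shifting $x_i$ by a period conjugates $\ell$ by a diagonal matrix.

By the Cauchy--Frobenius formula, the principal minor of $A$ on a set $S$ of $n$ indices is $c_n\prod_{i<j\in S}\rho(x_{ij})^{-1}$. Here $c_n=\sigma(\eta)^{-n}$, multiplied by $\sigma(\lambda+n\eta)/\sigma(\lambda)$ in the elliptic case. This gives $I_0$ and $I_1$.

For $i\ge2$, the function $p_i$ coincides with that of the $(N-1)$-body system. Only $p_1=(J-\sum_{i\ge2}\dot x_i)/v_1$ depends on $J$, and the expansion of $\det\ell$ in $p_1$ gives \eqref{nest}. Independence follows from \eqref{nest} by induction on $N$.
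\end{proof}

\section{Explicit realizations: the hyperbolic and rational brackets}\label{sec:hyp}

In this section $\sigma=\sinh$, so that $\bar A=A$. We put $s=\sinh\eta$ and $\nu=e^\eta$. As in Ruijsenaars' treatment of the undeformed system \cite{R}, we pass to a basis adapted to the Lax matrix. Here the change of basis acts by congruence.

Since $\ell(z^{-1})=\ell(z)^t$, we can write
\[
\cI(z)=(-s)^{-N}\prod_{k=1}^N\big(z+z^{-1}+w_k/s\big),\qquad w_k=-s\,(z_k+z_k^{-1}).
\]
The $w_k$ are independent integrals by Corollary \ref{cor:int}. We work at a generic point, where the $2N$ roots $z_a$ are distinct and $z_az_b\neq\nu^2$. The indices are $a=\pm1,\dots,\pm N$, with $z_{-k}=z_k^{-1}$.

Choose $\chi_a\neq0$ with $\ell(z_a)\chi_a=0$. The matrix $Z$ with columns $(\chi_a,z_a\chi_a)$ is invertible, because these are eigenvectors of the companion matrix of $\ell$. For a diagonal matrix $D$, define the skew matrix
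\begin{equation}\label{KD}
K^D=Z^t\begin{pmatrix}0&DA\\-A^tD&0\end{pmatrix}Z,\qquad
K^D_{ab}=z_b\,\chi_a^tDA\chi_b-z_a\,\chi_a^tA^tD\chi_b .
\end{equation}
We set $\Omega=K^{1}$, and $K=K^\Xi$ with $\Xi=\diag(e^{2x_i})$. Both are invertible.

\begin{lemma}\label{lem:K}
One has $\Omega_{ab}=0$ unless $b=-a$, and
\begin{equation}\label{K}
K_{ab}=m_a\,\frac{2\nu\,(z_a-z_b)}{z_az_b-\nu^2}\,m_b,\qquad m_a=\sum_je^{x_j}(\chi_a)_j .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $\chi_a^t\,pD\,\chi_b$ once with $\ell(z_b)\chi_b=0$ and once with $\ell(z_a)\chi_a=0$. The comparison gives
\[
z_az_b\,K^D_{ab}=z_b\,\chi_a^tAD\chi_b-z_a\,\chi_a^tDA^t\chi_b .
\]
For $D=1$ the right side is $\Omega_{ab}$. For $D=\Xi$, use $A\Xi=\nu^2\,\Xi A-2\nu\,ee^t$, where $e=(e^{x_j})_j$, together with the transposed identity. The right side becomes $\nu^2K_{ab}+2\nu(z_a-z_b)m_am_b$.
\end{proof}

As $\Omega$ and $K$ are invertible, all $\Omega_{k,-k}$ and all $m_a$ are non-zero. We may thus define
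\begin{equation}\label{theta}
e^{2\theta_k}=K_{k,-k}/\Omega_{k,-k}.
\end{equation}
This ratio depends neither on the normalization of the $\chi_a$ nor on the choice between $z_k$ and $z_k^{-1}$.

\begin{theorem}\label{th:hyp}
The functions $w_k,\theta_k$ are local coordinates at a generic point, and
\[
\dot w_k=0,\qquad\dot\theta_k=w_k .
\]
The form $\omega=\sum_kdw_k\wedge d\theta_k$ is symplectic, with coefficients rational in $e^{2x_i}$ and $\dot x_i$. The integrals $I_k$ are in involution, and the hyperbolic system \eqref{eom} is the Hamiltonian flow of
\begin{equation}\label{H}
H=\frac12\sum_kw_k^2=\frac{J^2}2-\sum_{i<j}\frac{\dot x_i\dot x_j}{\rho(x_{ij})}-s^2\big(\Tr A^{-1}A^t-N\big).
\end{equation}
The positions are recovered from
\begin{equation}\label{tau}
\prod_i\big(y-e^{2x_i}\big)=\sum_{S\subset\{1,\dots,N\}}(-1)^{|S|}\,y^{N-|S|}\prod_{k\in S}e^{2\theta_k}\prod_{k<l\in S}a(w_k,w_l),
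\end{equation}
where
\[
a(w,w')=\frac{(w-w')^2}{(w-w')^2+4s^2(g^2-ww')}.
\]
\end{theorem}

\begin{proof}
Choose $\kappa$ with $e^{\kappa\eta}=z_k$, and put $c_j=e^{\kappa x_j}(\chi_k)_j$ and $\bar c_j=e^{-\kappa x_j}(\chi_{-k})_j$. Then $Lc=0$ and $\bar c^{\,t}L=0$. By \eqref{lax} we may normalize these vectors along a trajectory so that $\dot c=Mc$ and $\dot{\bar c}=\bar M\bar c$. Differentiating \eqref{lax} in $\kappa$ then shows that $\bar c^{\,t}(\prt_\kappa L)c=\eta\,\Omega_{k,-k}$ is conserved.

Let $\psi(y)=\sum_jc_j\phi(y-x_j)$, and consider
\[
\dot\psi(y)-v(y)\big(\psi(y+\eta)-\psi(y-\eta)\big).
\]
By \eqref{v}, the double poles at $y=x_i$ cancel because $Lc=0$, and the simple poles then cancel because $\dot c=Mc$. There are no poles at $x_i\pm\eta$, where $v$ vanishes. After multiplication by $e^{-\kappa y}$ this function is entire, $i\pi$-antiperiodic and decaying, so it is zero.

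As $y\to+\infty$ we have $v\to1$ and $\psi\sim2m_ke^{(\kappa-1)y}$. Hence $\dot m_k=(z_k/\nu-\nu/z_k)m_k$, and likewise for $-k$. With \eqref{K} this gives
\[
2\dot\theta_k=(\nu^{-1}-\nu)(z_k+z_k^{-1})=2w_k .
\]

Next, \eqref{KD} gives $\Pf K^D=\det D\,\Pf\Omega$. The left side of \eqref{tau} is therefore $\Pf(y\Omega-K)/\Pf\Omega$. Expand this in the Pfaffians of the principal submatrices of $K$ on the sets $\{\pm k:k\in S\}$. They are evaluated by \eqref{K} and Schur's identity \cite{St}
\[
\Pf\Big(\frac{t_a-t_b}{1-t_at_b}\Big)=\prod_{a<b}\frac{t_a-t_b}{1-t_at_b},\qquad t_a=z_a/\nu .
\]
The four factors with $a=\pm k$ and $b=\pm l$ multiply to $a(w_k,w_l)$. This proves \eqref{tau}.

Formula \eqref{tau} and its time derivative express $x$ and $\dot x$ through $w$ and $\theta$. The latter are therefore coordinates, and $\omega$ is symplectic. It is symmetric in the roots $z_a$, hence rational. Clearly $\iota_V\omega=-dH$, and the $I_k$ commute because they are functions of $w$. Finally, the coefficients of $z^{N-1}$ and $z^{N-2}$ in $\cI(z)$ give
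\[
\sum_kw_k=J,\qquad \sum_{k<l}w_kw_l+Ns^2=\sum_{i<j}\frac{\dot x_i\dot x_j}{\rho(x_{ij})}+s^2\Tr A^{-1}A^t,
\]
whence \eqref{H}.
\end{proof}

\begin{rmk}
Normalize the $\chi_a$ by $\Omega_{k,-k}=1$ and $m_k=m_{-k}$. Then $K=T\gamma T^t$, where $T=\diag(e^{\theta_{|a|}})$ and $\gamma$ depends only on the $z_a$. If $E_k$ is the projector on the indices $\pm k$, then
\[
\{K,w_k\}=E_kK+KE_k,\qquad \sum_ie^{2nx_i}=\tfrac12\Tr\big(T\gamma T^t\,\Omega^{-1}\big)^n .
\]
The first relation is the two-sided rule of \cite[Section 2]{AR}, with the $w_k$ as dynamical variables. The right side of \eqref{tau} is a soliton tau-function of the Pfaffian kind familiar for hierarchies of type B.
\end{rmk}

\begin{corollary}\label{cor:rat}
In the rational case, put $w_k=-\eta(z_k+z_k^{-1})$ and $\theta_k=K^D_{k,-k}/\Omega_{k,-k}$ with $D=\diag(x_i)$. Then $\sum_kdw_k\wedge d\theta_k$ is a rational symplectic form, \eqref{eom} is the Hamiltonian flow of $\frac12\sum_kw_k^2$, and the $I_k$ are in involution.
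\end{corollary}

\begin{proof}
Replace $(x,\eta)$ by $(\varepsilon x,\varepsilon\eta)$ in Theorem \ref{th:hyp} and let $\varepsilon\to0$. This gives $\dot w_k=0$ and $\dot\theta_k=w_k$.

To see independence, replace $x$ by $rx$, with generic fixed velocities, and let $r\to\infty$. The off-diagonal entries of $\ell$ are $O(r^{-1})$. So $w_k-\dot x_k$ and $\theta_k-x_k$ are $O(r^{-1})$, and the Jacobian of $(\theta,w)$ with respect to $(x,\dot x)$ tends to $1$.
\end{proof}

\section{Commuting positions}\label{sec:lag}

The positions do not commute for the bracket of Theorem \ref{th:hyp}. This cannot be avoided, and the reason lies in the motion of the centre of mass. If a bracket is preserved by the flow, then $b=\{X,\cdot\}$ satisfies $[V,b]=\{J,\cdot\}$. Since $J$ is conserved, it follows that
\begin{equation}\label{master}
[V,[V,b]]=0 .
\end{equation}

\begin{theorem}\label{th:lag}
Let $N\ge3$, in the elliptic or hyperbolic case. On no open subset of the phase space does \eqref{eom} preserve a non-degenerate bracket with $\{x_i,x_j\}=0$ for all $i,j$. In particular, \eqref{eom} is nowhere equivalent to the Euler--Lagrange equations of a regular Lagrangian $\mathcal L(x,\dot x)$.
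\end{theorem}

\begin{proof}
Write \eqref{eom} as $\ddot x=F=-\Gamma\dot x+gG$, where $G_i=U_i^+-U_i^-$ and $\Gamma=-\frac12\prt F/\prt\dot x$. Explicitly,
\[
\Gamma_{ii}=\tfrac12\sum_{k\ne i}\dot x_kf(x_{ik}),\qquad \Gamma_{ij}=\tfrac12\dot x_if(x_{ij})\quad(i\ne j).
\]
Let $\Pi=\prt F/\prt x+\dot\Gamma+\Gamma^2$. These are the matrices used by Douglas \cite{D} in the inverse problem of the calculus of variations. Differentiating the equation of motion gives
\begin{equation}\label{Pixdot}
\Pi\dot x=g\,(\dot G+\Gamma G).
\end{equation}

If the positions commute, then $\{X,\cdot\}=\sum_iy_i\,\prt/\prt\dot x_i$ with $y\ne0$. Applied to $x_i$ and to $\dot x_i$, equation \eqref{master} reads
\[
\dot y+\Gamma y=0,\qquad \Pi y=0.
\]
Thus $\Pi$ and $\dot\Pi-\Pi\Gamma$ have a common null vector on an open set. Their entries are rational in $\dot x$ and in elliptic, respectively hyperbolic, functions of $x$. They therefore have a common null vector with entries of the same kind, which we again call $y$. It satisfies $\Pi(\dot y+\Gamma y)=0$.

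Now expand at $\xi=\dot x_1\to\infty$, the other variables being fixed. For $i\geq2$ and $j\ne i$,
\[
\Pi_{ii}=\xi^2\beta(x_{i1})+O(\xi),\qquad\Pi_{ij}=O(\xi),\qquad\beta=\tfrac14f^2-\tfrac12f'.
\]
The function $\beta$ is non-zero, as it has a double pole at $\eta$. So $\ker\Pi$ is a line, on which $y_1\neq0$. We normalize $y=\dot x+gr$ with $r_1=0$, and we have
\begin{equation}\label{par}
g\,(G+\dot r+\Gamma r)=\dot y+\Gamma y=\mu y
\end{equation}
for some function $\mu$.

Fix $i\ge2$. Regard all functions as functions of $x=x_{i1}$ by varying $x_1$ only, and put $\mathcal D=-\prt_x+\frac12f(x)$. From $\Pi y=0$ and \eqref{Pixdot} we get
\[
r_i=r_i^0(x)/\xi+O(\xi^{-2}),\qquad\beta\,r_i^0=-\mathcal DG_i,
\]
where $r_i^0$ does not depend on the velocities. The first component of \eqref{par} gives $\mu=O(\xi^{-1})$. The $i$th component then gives $G_i=-\mathcal Dr_i^0$.

Hence $\mathcal D^2r_i^0=\beta r_i^0$. Since $\mathcal D^2=\prt_x^2-f\prt_x+\beta$, this means that $\prt_xr_i^0=c\,\rho(x)$ with $c$ independent of $x$. But $\rho$ has no $\Lambda$-periodic primitive, so $c=0$. Therefore $G_i=-\frac12f(x)r_i^0$ is an odd function of $x$.

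On the other hand $G_i=a_+U^+(x)-a_-U^-(x)$, with $a_\pm=\prod_{j\ne1,i}U^\pm(x_{ij})$. Its even part is $\frac12(a_+-a_-)(U^++U^-)$. The function $U^\pm$ has a pole at $\mp\eta$ and none at $\pm\eta$. So $U^++U^-\ne0$, and $a_+\neq a_-$ when $N\ge3$. This is a contradiction.
\end{proof}

\section{Averaging procedure}\label{sec:av}

From now on the system is elliptic, and $\rho(x)=\sigma(\eta)^2(\wp(\eta)-\wp(x))$. Let $\cF_N$ be an algebraic closure of $\CC(\wp(x_1),\dots,\wp(x_N),\dot x_1,\dots,\dot x_N)$. A tensor is called \emph{algebraic} if its components in the coordinates $(x,\dot x)$ lie in $\cF_N$. We denote by $\cK_N=\{\varphi\in\cF_N:V\varphi=0\}$ the field of algebraic first integrals.

We shall expand invariant objects in a limit and keep their leading terms, as in the classical arguments of Poincar\'e and Ziglin \cite{Zi}. The limit is that of one fast particle, and its effect is to lower $N$ by one.

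Let $N\ge2$. We use the coordinates $X$, $J$ and the \emph{slow} variables $x_i,u_i$, $i\ge2$, of \eqref{u}. The algebraic functions of the slow variables form a copy of $\cF_{N-1}$, on which $V'=V_{N-1}$ acts. Let $\cG$ be an algebraic closure of $\cF_{N-1}(\wp(X))$. A vector field is called slow if it has no component along $\prt_X$ or $\prt_J$.

\begin{lemma}\label{lem:av}
There is a slow vector field $W$, with coefficients in $\cG$, such that
\begin{equation}\label{split}
V=J\,\prt_X+V_0,\qquad V_0=\rho(X)\,V'+\prt_XW .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot X=J$ and $\dot J=0$. For $i\geq2$ the terms containing $\dot x_1$ cancel in $\dot u_i$, leaving
\begin{align*}
\dot x_i&=u_i\,\rho(x_{i1}),\\
\dot u_i&=-\sum_{j\ne1,i}u_iu_j\,f(x_{ij})\,\rho(x_{j1})-u_i^2\,\rho'(x_{i1})
+g\sum_\pm\pm\,\rho(x_{i1}\pm\eta)\prod_{j\neq1,i}U^\pm(x_{ij}).
\end{align*}
Here $x_1=X-\sum_{j\ge2}x_j$. Every argument containing $x_1$ is thus of the form $a-X$, with $a$ depending only on the slow positions. Now $\rho'(a-X)=-\prt_X\rho(a-X)$ and
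\[
\rho(a-X)=\rho(X)+\sigma(\eta)^2\,\prt_X\big(\zeta(X-a)-\zeta(X)+\zeta(a)\big),
\]
where $\zeta=\sigma'/\sigma$ and the last bracket is elliptic in $X$ and in $a$. Modulo $X$-derivatives, the right sides are therefore $\rho(X)$ times the components of $V'$.
\end{proof}

The next lemma is where ellipticity enters. It fails in the hyperbolic case, where $\rho-1$ has a periodic primitive.

\begin{lemma}\label{lem:prim}
Let $\varphi\in\cG$ and $a,b\in\cF_{N-1}$ satisfy $\prt_X\varphi=a+b\,\rho(X)$. Then $a=b=0$ and $\varphi\in\cF_{N-1}$.
\end{lemma}

\begin{proof}
The normalized trace of $\varphi$ to $\cF_{N-1}(\wp(X),\wp'(X))$ satisfies the same equation. It is a function on an elliptic curve with at most one simple pole, hence a constant. So $a=b=0$. Finally, the kernel of $\prt_X$ in $\cG$ is the algebraically closed field $\cF_{N-1}$.
\end{proof}

Let $\widehat\cF=\cG((J^{-1}))$, and let $\widehat\cK$ be the kernel of $V$ in $\widehat\cF$. By the Newton--Puiseux theorem, each element of $\cF_N$ expands as a finite sum
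\begin{equation}\label{puiseux}
\sum_rJ^r\varphi^{(r)},\qquad r\in\mathbb Q\cap[0,1),\qquad\varphi^{(r)}\in\widehat\cF .
\end{equation}
Since $VJ=0$, the operator $V$ acts on each $\varphi^{(r)}$ separately.

\begin{lemma}\label{lem:int}
For every $N\geq2$ the following hold.
\begin{enumerate}
\item[(a)] The constant terms of the elements of $\widehat\cK\cap\cG[[J^{-1}]]$ are exactly the elements of $\cK_{N-1}$.
\item[(b)] The field $\cK_N$ is algebraic over $\CC(I_1,\dots,I_N)$.
\item[(c)] If $\varphi\in\widehat\cF$ and $V^2\varphi=0$, then $V\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (b) is clear for $N=1$. We assume it for $N-1$.

(a) Let $\varphi=\varphi_0+\varphi_1J^{-1}+\cdots$ and $V\varphi=0$. The coefficient of $J$ gives $\varphi_0\in\cF_{N-1}$. The constant term gives
\[
\prt_X(\varphi_1+W\varphi_0)+\rho(X)\,V'\varphi_0=0,
\]
so $V'\varphi_0=0$ by Lemma \ref{lem:prim}.

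Conversely, let $\varphi_0\in\cK_{N-1}$. It is a simple root of a polynomial with coefficients in $\CC(I'_1,\dots,I'_{N-1})$. Replace each $I'_k$ by $-\sigma(\eta)^2I_{k+1}/J$, which is $I'_k+O(J^{-1})$ by \eqref{nest}. Hensel's lemma gives a root in $\cG[[J^{-1}]]$ with constant term $\varphi_0$. This root is algebraic over $\CC(I_1,\dots,I_N)$, so it lies in $\widehat\cK$. We call it the \emph{lift} of $\varphi_0$.

(b) By (a) and successive subtraction, each $\varphi\in\widehat\cK$ is a convergent sum of lifts multiplied by powers of $J$. Hence $d\varphi\wedge dI_1\wedge\dots\wedge dI_N=0$. By \eqref{puiseux} the same holds for $\varphi\in\cK_N$, which proves (b).

(c) If $V\varphi\ne0$, we multiply $\varphi$ by $J/V\varphi\in\widehat\cK$ and so assume that $V\varphi=J$. Write $\varphi=J^n(\varphi_0+\varphi_1J^{-1}+\cdots)$ with $\varphi_0\neq0$. Necessarily $n\ge0$. If $n=0$, then $\prt_X\varphi_0=1$, which Lemma \ref{lem:prim} excludes.

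If $n\ge1$, then $\varphi_0\in\cF_{N-1}$ and
\[
\prt_X(\varphi_1+W\varphi_0)+\rho(X)V'\varphi_0=\delta_{n,1}.
\]
Lemma \ref{lem:prim} forces $n\ne1$ and $V'\varphi_0=0$. Subtracting $J^n$ times the lift of $\varphi_0$ lowers $n$ without changing $V\varphi$. After finitely many steps we reach $n\le1$, a contradiction.
\end{proof}

\section{Symmetries of the elliptic system}\label{sec:ell}

Motivated by \eqref{master}, we introduce two $\cK_N$-vector spaces of algebraic vector fields:
\[
\cS_N=\{b:\ [V,[V,b]]=0\},\qquad \cE_N=\{b:\ [V,b]\in\cK_NV\}\subset\cS_N .
\]
Their dimensions are always taken over $\cK_N$.

\begin{lemma}\label{lem:step}
For $N\geq2$, one has $\dim\cS_N\le1+\dim\cE_{N-1}$.
\end{lemma}

\begin{proof}
Let $\widehat\cS$ be the space of solutions of \eqref{master} with coefficients in $\widehat\cF$. It is enough to bound $\dim_{\widehat\cK}\widehat\cS$. Indeed, by \eqref{puiseux}, any larger number of elements of $\cS_N$ are linearly dependent over the constants of the field of Puiseux series. They are then dependent over $\cK_N$, because a differential field and the constants of an extension are linearly disjoint over the constants of the smaller field \cite[Chapter II, \S1]{Ko}.

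Write $b\in\widehat\cS$ as $b=\alpha\,\prt_X+\beta J\prt_J+c$, with $c$ slow. Applying \eqref{master} to $J$ gives $V^2\beta=0$, so $\beta\in\widehat\cK$ by Lemma \ref{lem:int}(c). Applying it to $X$ then gives $V^2\alpha=0$, so $\alpha\in\widehat\cK$. Subtracting $(\alpha/J)V$, we obtain $\widehat\cS=\widehat\cK V\oplus\widehat\cS_0$, where $\widehat\cS_0$ consists of the solutions with $\alpha=0$.

Let $b\in\widehat\cS_0$, with $\beta=\beta_0+O(J^{-1})$ and $c=c_0+c_1J^{-1}+\cdots$. By Lemma \ref{lem:int}(a), $\beta_0\in\cK_{N-1}$. The vector field
\[
\tilde b=[V,b]+\beta V=J\,\prt_Xc+[V_0,c]+\beta V_0
\]
is slow and commutes with $V$, that is, $J\prt_X\tilde b+[V_0,\tilde b]=0$. The leading coefficient of $\tilde b$ is therefore independent of $X$.

The coefficient of $J$ in $\tilde b$ is $\prt_Xc_0$. Being independent of $X$, it vanishes by Lemma \ref{lem:prim}. So $c_0$ has coefficients in $\cF_{N-1}$, and by \eqref{split} the constant term of $\tilde b$ is
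\[
\prt_X\big(c_1+[W,c_0]+\beta_0W\big)+\rho(X)\big([V',c_0]+\beta_0V'\big).
\]
This in turn is independent of $X$, and Lemma \ref{lem:prim} gives
\begin{equation}
[V',c_0]=-\beta_0V' .
\end{equation}
Thus $c_0\in\cE_{N-1}$, and $c_0=0$ implies $\beta_0=0$.

By Lemma \ref{lem:int}(a), the vector fields $c_0$ so obtained form a $\cK_{N-1}$-subspace of $\cE_{N-1}$. Choose elements of $\widehat\cS_0$ whose constant terms $c_0$ form a basis of it. From any element of $\widehat\cS_0$ we can subtract a $\widehat\cK$-linear combination of them so as to lower its degree in $J$. Iterating, we see that they span $\widehat\cS_0$ over $\widehat\cK$.
\end{proof}

The induction cannot start at $N=1$, because a free particle has a scaling symmetry. The deformation removes this symmetry at $N=2$.

\begin{lemma}\label{lem:base}
One has $\dim\cE_1=\dim\cE_2=2$.
\end{lemma}

\begin{proof}
For $N=1$ we have $V=J\prt_X$. If $b=\alpha\prt_X+\beta\prt_J$ lies in $\cE_1$, then $\beta$ and $\prt_X\alpha$ are independent of $X$. The argument of Lemma \ref{lem:prim} shows that $\alpha$ is independent of $X$ too. So $\cE_1$ is spanned by $\prt_X$ and $\prt_J$.

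Let $N=2$ and $x=x_{12}$. The odd elliptic functions $U^+-U^-$ and $gf$ have the same simple poles and residues, so they are equal. Hence
\begin{equation}\label{two}
\ddot x=\tfrac12(\dot x^2-R^2)f(x),\qquad R^2=J^2-4g^2 .
\end{equation}
In the coordinates $X$, $J$, $x$ and $q=\dot x/R$, this reads
\[
V=J\,\prt_X+R\,Y,\qquad Y=q\,\prt_x+\tfrac12(q^2-1)f(x)\,\prt_q .
\]
The fields $\prt_X$ and $Y$ commute with $V$, and $[\prt_J,V]=\prt_X+(J/R)\,Y$. So $\prt_X$, $Y$ and $\prt_J$ lie in $\cS_2$, and they form a basis of it by Lemma \ref{lem:step}. Since $J^2\neq R^2$, the field $[\prt_J,V]$ is not proportional to $V$. Therefore $\cE_2$ is spanned by $\prt_X$ and $Y$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Lambda$ be any lattice, $2\eta\notin\Lambda$, $g\neq0$ and $N\geq3$. The elliptic system \eqref{eom} preserves no non-degenerate algebraic $2$-form. In particular, it is not Hamiltonian for any algebraic symplectic structure, whatever the Hamiltonian.
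\end{theorem}

\begin{proof}
Since $\cE_N\subset\cS_N$, Lemmas \ref{lem:step} and \ref{lem:base} give by induction
\[
\dim\cS_N\le N\qquad(N\ge3).
\]
Suppose that $\omega$ is non-degenerate, algebraic and invariant. It identifies $1$-forms with vector fields, compatibly with the Lie derivative along $V$. This derivative kills $dI_1,\dots,dI_N$, and sends $dX$ to $dJ$, which it kills. The vector fields corresponding to
\[
dI_1,\ \dots,\ dI_N,\ dX
\]
thus lie in $\cS_N$. They are linearly independent, because the $dI_k$ are independent and vanish on $V$, whereas $dX(V)=J\ne0$. So $\dim\cS_N\geq N+1$, a contradiction.
\end{proof}

One might hope to escape the theorem with coefficients such as $\zeta(x_{ij})$ or ratios of $\sigma$-functions, which are not elliptic. This is not possible.

\begin{corollary}
Under the same hypotheses, \eqref{eom} preserves no non-degenerate $2$-form whose coefficients are rational in the velocities and meromorphic in the differences $x_{ij}\in\CC$.
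\end{corollary}

\begin{proof}
Near a generic point of $x_1=x_2$, use $y=x_{12}^2$, $x_1+x_2$, $x_3,\dots,x_N$ and their time derivatives as coordinates. The corresponding accelerations are even in $x_{12}$ at fixed $\dot y$. They are also $O(x_{12}^{-1})$. Indeed, the terms in $\dot x_1\dot x_2$ cancel in $\ddot x_1+\ddot x_2$, and their singular part cancels in $\ddot y=2\dot x_{12}^2+2x_{12}\ddot x_{12}$ because $f(x)=-2/x+O(x)$. The accelerations are therefore holomorphic at $y=0$, and the flow crosses this hypersurface transversally where $\dot y\neq0$.

In flow-box coordinates, an invariant form $\omega$ has coefficients independent of time. A loop in complex time around the crossing exchanges the first two particles. So $\omega$ is invariant under this exchange.

The same argument applies at $x_{ij}=\ell$ for any $i\neq j$ and $\ell\in\Lambda$. Composing two such exchanges shows that $\omega$ is invariant under $(x_i,x_j)\to(x_i+\ell,x_j-\ell)$. As it is also invariant under a common translation of all positions, it is $N\Lambda$-periodic in each $x_i$. It is thus algebraic, and Theorem \ref{th:main} applies.
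\end{proof}

\begin{rmk}
Theorem \ref{th:main} concerns the flow \eqref{eom} itself, on its $2N$-dimensional phase space. We make no claim about Poisson brackets that are everywhere degenerate, about changes of the time variable, or about the limit $\eta\to0$ that gives the BKP system of \cite{RZ}. The quantization problem raised in \cite{PZ} is not treated here.
\end{rmk}

\section{Examples}

\paragraph{Example 1: two particles, elliptic case.}
We keep the notation of Lemma \ref{lem:base}. The function $\epsilon=(1-q^2)/\rho(x)$ is conserved, and $\iota_Y(\rho^{-1}dq\wedge dx)=\frac12d\epsilon$. Set
\[
P=\frac{J\,\epsilon}{2R},\qquad \omega=dP\wedge dX+\frac{dq\wedge dx}{\rho(x)},\qquad H=\frac{2g^2\,\epsilon}{R}.
\]
The form $\omega$ is closed and algebraic. It is non-degenerate, because $\prt_JP=-2g^2\epsilon/R^3\neq0$. Moreover
\[
\iota_V\omega=-J\,dP+\tfrac12R\,d\epsilon=-dH .
\]
The two-body system is thus Hamiltonian, and the bound $N\ge3$ in Theorem \ref{th:main} is sharp.

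\paragraph{Example 2: two particles, hyperbolic case.}
Formula \eqref{tau} gives
\[
\cosh^2x=\frac{\cosh^2(\theta_1-\theta_2)}{a(w_1,w_2)}.
\]
Differentiating with $\dot\theta_k=w_k$, we obtain
\[
\dot x^2=(w_1-w_2)^2+4\,(w_1w_2-g^2)\,\frac{\sinh^2\eta}{\sinh^2x}.
\]
This is the first integral $\dot x^2=R^2(1-\epsilon\rho(x))$ of \eqref{two}, with $J=w_1+w_2$ and $R^2\epsilon=4(w_1w_2-g^2)$.

\end{document}
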